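\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*), leftmargin=*, itemsep=2pt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\wt}{wt}
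\newcommand{\bvar}{\overline{\var}}

\begin{document}
\title[Sign variation, monotonicity, and log-concavity]{Sign variation, monotonicity, and log-concavity for spaces of quasi-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $N$-dimensional space of quasi-exponentials with nonnegative exponents. Karp, Mukhin, and Tarasov proved that if every zero of the Wronskian of $V$ lies in $(-\infty,t]$, then the Pl\"ucker coordinates $\Delta_\lambda$ of $V$ about $u=t$ are nonnegative. We improve this theorem in three ways. First, for real $V$ we remove the hypothesis on the zeros: if $p$ of them lie outside $(-\infty,t]$, then the Taylor coefficients of any real function in $V$ change sign at most $N-1+p$ times. The bound is sharp, and $p=0$ is total nonnegativity. Second, under the original hypotheses we show that $\Delta_\lambda/\Delta_\mu$ is monotone in every zero and every exponent when $\mu\subseteq\lambda$, and that $\Delta_\lambda$ is log-concave in $\lambda$. For spaces of polynomials we obtain a sharp analogue of Newton's inequalities. Third, we enlarge the conclusion to one which is equivalent to the hypothesis, extending the Aissen--Schoenberg--Whitney theorem to Wronskians. The main tool is a deformation of convex polygons by square-zero operators.
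\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $V=\langle f_1,\dots,f_N\rangle$ be an $N$-dimensional complex vector space of entire functions of $u$. Its \defn{Wronskian}
$$
\Wr(V):=\Wr(f_1,\dots,f_N)=\det\big(f_j^{(i-1)}\big)_{1\le i,j\le N}
$$
is determined by $V$ up to a nonzero scalar. We study \defn{spaces of quasi-exponentials}, for which one can take $f_i=e^{h_iu}p_i(u)$ with $p_i$ a polynomial. The numbers $h_i$ are the \defn{exponents} of $V$, and
\begin{equation}\label{wronskian}
\Wr(V)=e^{(h_1+\cdots+h_N)u}(u+z_1)\cdots(u+z_n)
\end{equation}
for some $z_1,\dots,z_n\in\C$. We call $V$ \defn{real} if it is closed under $f(u)\mapsto\overline{f(\bar u)}$. The polynomial case of the following result was a conjecture of B.\ and M.\ Shapiro.

\begin{thm}[Reality theorem, Mukhin--Tarasov--Varchenko \cite{MTV09a,MTV09b,MTV08}]\label{reality}
A space of quasi-exponentials is real if its exponents and the zeros of its Wronskian are all real.\qed
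\end{thm}

To a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$ we attach the set $I(\lambda):=\{\lambda_i+N-i:1\le i\le N\}$. The \defn{Pl\"ucker coordinate} of $V$ about $u=t$ indexed by $\lambda$ is the minor in rows $I(\lambda)$ of
\begin{equation}\label{taylor_matrix}
\big(f_j^{(i)}(t)\big)_{i\ge0,\ 1\le j\le N}.
\end{equation}
For $t=0$ we denote it by $\Delta_\lambda(V)$. In general it equals $\Delta_\lambda(V(t))$, where $V(t):=\{f(u+t):f\in V\}$, so nothing is lost by taking $t=0$. The space $V$ is \defn{totally nonnegative} (or \defn{totally positive}) if it has a basis for which every $\Delta_\lambda(V)$ is nonnegative (or positive). In that case we always use such a basis.

Let us say that a space of quasi-exponentials is \defn{left-rooted} if all $h_i$ and all $z_k$ in \eqref{wronskian} are nonnegative real numbers, and \defn{strictly left-rooted} if they are all positive. The next theorem is due to Karp and Purbhoo \cite{KP23} for polynomials, and to Karp, Mukhin, and Tarasov in general.

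\begin{thm}[Positivity theorem {\cite[Theorem 1.4]{KMT25}}]\label{positivity}
Every left-rooted space is totally nonnegative, and every strictly left-rooted space is totally positive.\qed
\end{thm}

For a single polynomial, Theorem \ref{positivity} says that a product of factors $u+z_k$ with $z_k\ge0$ has nonnegative coefficients. Much more is known in that case. Descartes's rule of signs applies wherever the zeros are, Newton's inequalities compare the sizes of the coefficients, and the theorem of Aissen, Schoenberg, and Whitney \cite{ASW52} supplies a converse. We prove counterparts of all three for every $N$.

Our first result places no restriction on the zeros or on $t$. For a real function $f$, let $\var_t(f)$ be the number of sign changes in the sequence $f(t),f'(t),f''(t),\dots$ when zeros are ignored. Let $\bvar_t(f)$ be the supremum of this number when the zeros are assigned arbitrary signs. Zeros of functions are always counted in $\C$ and with multiplicity.

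\begin{thm}[Rule of signs for spaces of quasi-exponentials]\label{signs}
Let $V$ be a real $N$-dimensional space of quasi-exponentials, let $f\in V$ be real and nonzero, and let $t\in\R$.
\begin{enumerate}
\item If $h_1,\dots,h_N\ge0$ and $\Wr(V)$ has $p$ zeros outside $(-\infty,t]$, then
$$\var_t(f)\le N-1+p.$$
\item If $h_1,\dots,h_N>0$ and $\Wr(V)$ has $p$ zeros outside $(-\infty,t)$, then $\bvar_t(f)\le N-1+p$. Moreover, if some $k$ rows of \eqref{taylor_matrix} have rank $\rho$, then $(N-\rho)(k-\rho)\le p$.
\end{enumerate}
\end{thm}

By Theorem \ref{reality} and the Gantmacher--Krein criterion (Theorem \ref{GK}), the case $p=0$ is Theorem \ref{positivity}. The condition that the exponents be nonnegative is necessary (Remark \ref{exponents_needed}), and the bound is optimal:

\begin{example}\label{eg_sharp}
Let $w$ be a nonzero real polynomial and let $V:=\{f:f^{(N-1)}\in\C w\}$, so that $\Wr(V)=w$. The first $N-1$ Taylor coefficients of $f\in V$ can be chosen freely, so some $f$ has $\var_t(f)=N-1+\var_t(w)$. If $w$ has only real zeros, then $\var_t(w)\ge p$ by Descartes's rule. Thus equality occurs in part (i) for every $N$, every $t$, and every configuration of real zeros. Taking $w=(u^2-u+1)^k$ and $t=0$ gives equality with no real zeros at all.
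\end{example}

Our next two results keep the hypothesis of Theorem \ref{positivity} and strengthen its conclusion. We write $\mu\subseteq\lambda$ if $\mu_i\le\lambda_i$ for all $i$.

\begin{thm}[Monotonicity theorem]\label{monotonicity}
Let $V_s=\langle e^{h_1(s)u}p_1(u,s),\dots,e^{h_N(s)u}p_N(u,s)\rangle$, for $0\le s\le1$, be $N$-dimensional left-rooted spaces. Assume that the $p_i$ have bounded degree in $u$, that their coefficients and the $h_i$ are real $C^1$ functions of $s$, and that the number $n$ in \eqref{wronskian} does not depend on $s$. If every exponent $h_i(s)$ and every zero $-z_k(s)$ is weakly increasing in $s$, then
$$
\Delta_\lambda(V_0)\,\Delta_\mu(V_1)\le\Delta_\mu(V_0)\,\Delta_\lambda(V_1)\quad\text{ for all }\mu\subseteq\lambda.
$$
\end{thm}

That is, $\Delta_\lambda/\Delta_\mu$ weakly increases when any zero or exponent moves to the right. One consequence is a quantitative form of total positivity, which is optimal for given exponents. Here $s_\lambda$ denotes the Schur polynomial.

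\begin{cor}\label{schur_bound}
Let $V$ be strictly left-rooted and $\mu\subseteq\lambda$. Then $\Delta_\lambda(V(t))/\Delta_\mu(V(t))$ is weakly decreasing in $t\ge0$, and
$$
\frac{\Delta_\lambda(V)}{\Delta_\mu(V)}\ \ge\ \lim_{t\to\infty}\frac{\Delta_\lambda(V(t))}{\Delta_\mu(V(t))}=\frac{s_\lambda(h_1,\dots,h_N)}{s_\mu(h_1,\dots,h_N)}.
$$
\end{cor}

\begin{thm}[Log-concavity theorem]\label{concavity}
Let $V$ be an $N$-dimensional left-rooted space.
\begin{enumerate}
\item For all partitions $\lambda$ and $\mu$ with at most $N$ parts,
\begin{equation}\label{midpoint}
\Delta_\lambda(V)\,\Delta_\mu(V)\le\Delta_{\lfloor(\lambda+\mu)/2\rfloor}(V)\,\Delta_{\lceil(\lambda+\mu)/2\rceil}(V),
\end{equation}
where rounding is performed coordinatewise.
\item Suppose that $V$ consists of polynomials of degree at most $d$. Then for $\lambda_1,\mu_1\le d+1-N$, the inequality \eqref{midpoint} also holds for the rescaled coordinates
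$$
\widehat\Delta_\lambda(V):=\Delta_\lambda(V)\prod_{j\in I(\lambda)}(d-j)!.
$$
\end{enumerate}
\end{thm}

\begin{example}
If $V$ is spanned by one polynomial $\sum_jc_ju^j$, then $\widehat\Delta_{(j)}=d!\,c_j/\binom dj$, and part (ii) gives Newton's inequalities for polynomials with nonpositive zeros. At the other extreme, $V=\langle e^{h_1u},\dots,e^{h_Nu}\rangle$ has $\Delta_\lambda(V)=s_\lambda(h_1,\dots,h_N)$. In this case Theorem \ref{monotonicity} is the monotonicity of $s_\lambda/s_\mu$ proved by Khare and Tao \cite{KT21}, and \eqref{midpoint} is the numerical form of a conjecture of Okounkov proved by Lam, Postnikov, and Pylyavskyy \cite{LPP07}. Equality holds when $\mu=\lambda+(2,\dots,2)$. Similarly, $V=\langle(1+x_1u)^d,\dots,(1+x_Nu)^d\rangle$ has $\widehat\Delta_\lambda(V)=s_\lambda(x_1,\dots,x_N)$, so both parts of Theorem \ref{concavity} are sharp.
\end{example}

The converse of Theorem \ref{positivity} fails, as $\langle1+u^2\rangle$ shows. To obtain an equivalence, put
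\begin{equation}\label{tower}
V^{[k]}:=\big\{g\text{ entire}:\Wr(f_1,\dots,f_N,g)\in\Wr(V)^2\cdot\C[u]_{\le k-2}\big\}\quad\text{ for }k\ge1.
\end{equation}
Thus $V^{[1]}=V$. We will see that the Pl\"ucker coordinates of $V^{[k]}$ are forms of degree $k$ in those of $V$. For $V=\langle f\rangle$ we have $V^{[k]}=f\cdot\C[u]_{\le k-1}$, and these forms are, up to factorials, the minors in the first $k$ columns of the Toeplitz matrix of $f$.

\begin{thm}[Aissen--Schoenberg--Whitney theorem for Wronskians]\label{converse}
A space of quasi-exponentials $V$ is left-rooted if and only if $V^{[k]}$ is totally nonnegative for every $k\ge1$.
\end{thm}

Such an extension of \cite{ASW52} was asked for in \cite[Problem 5.26]{KP23}; see also \cite[Section 4]{Kar25}. A version for a single $k$ (Proposition \ref{sector}) gives an answer to \cite[Problem 4.3]{Kar25}.

The closest earlier work with zeros to the right of $t$ is that of Zhu \cite{Zhu26}. It treats spaces of polynomials whose Wronskian has real zeros, exactly one of which exceeds $t$, and finds a sharp threshold under which a given Pl\"ucker coordinate stays nonnegative. Like \cite{KP23,KMT25}, it realizes the Pl\"ucker coordinates as eigenvalues of positive semidefinite operators.

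Our method is different. We arrange the jets at the real zeros of $\Wr(V)$, the Taylor coefficients at $t$, and the asymptotic coefficients at infinity into one convex polygon. Each of these pieces contributes a space of covectors to a Grassmannian at the point $V$. A linear relation among the covectors lets us bend the polygon, and the bent polygon stays convex however far we bend it. Some of its minors are affine functions of the bending parameter, so their slopes are nonnegative. These signs give Theorem \ref{monotonicity}. When the polygon can be bent in both directions the relation must be trivial, and a dimension count gives Theorem \ref{signs}. The use of convex curves to count real zeros of Wronskians goes back to B.\ and M.\ Shapiro (see \cite{SSS19}), and continuity arguments in the totally positive Grassmannian were applied to Wronskians by Karp \cite{Kar24}.

\subsection*{Outline}
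Section \ref{sec_background} collects known facts. Section \ref{sec_bending} contains the bending argument, and Section \ref{sec_polygons} constructs the polygons to which it is applied. Theorems \ref{signs}, \ref{monotonicity}, \ref{concavity}, and \ref{converse} are proved in Sections \ref{sec_signs}, \ref{sec_monotonicity}, \ref{sec_concavity}, and \ref{sec_converse}, respectively.

\subsection*{Notation}
The symbols $N$, $n$, $h_i$, $z_k$, and $\Delta_\lambda$ have the same meaning as in \cite{KMT25}. In Sections \ref{sec_bending}--\ref{sec_concavity} all vector spaces are over $\R$, and a real space of functions is identified with its set of real elements.

\section{Background}\label{sec_background}

\noindent Here we list the facts about Wronskians, sign variation, and duality that the proofs use.

\subsection{Wronskians}
If the nonzero elements of $V$ vanish at $t$ to the orders $o_1<\cdots<o_N$, then
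\begin{equation}\label{multiplicity}
\text{$\Wr(V)$ vanishes at $t$ to order }\textstyle\sum_{i=1}^N(o_i-i+1).
\end{equation}
Write a space of quasi-exponentials as $V=\bigoplus_{b=1}^le^{\eta_bu}P_b$, where the $\eta_b$ are distinct and $P_b$ is a space of polynomials of dimension $N_b$. Choose in each $P_b$ a basis with distinct degrees, and let $d_1,\dots,d_N$ be all of these degrees. By \cite[Lemma 7.1]{KMT25},
\begin{equation}\label{degree}
n=\textstyle\sum_{i=1}^Nd_i-\sum_{b=1}^l\binom{N_b}2.
\end{equation}

We have $\Wr(gV)=g^N\Wr(V)$. Hence if $V$ is left-rooted, then $e^{\eps u}V(\eps)$ is strictly left-rooted for $\eps>0$, and its Pl\"ucker coordinates tend to those of $V$ as $\eps\to0$. Differentiating a minor of \eqref{taylor_matrix} gives $\partial_t\Delta_\mu(V(t))=\sum_\lambda\Delta_\lambda(V(t))$, summed over all $\lambda$ obtained by adding a box to $\mu$. So if $V$ is totally nonnegative, then each $\Delta_\mu(V(t))$ has nonnegative Taylor coefficients in $t$, and $V(t)$ is totally nonnegative for all $t\ge0$.

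\subsection{Sign variation}
We define $\var$ and $\bvar$ for finite real sequences as in the introduction. A subspace of $\R^J$ is totally nonnegative (or totally positive) if it is the column span of a full-rank matrix with nonnegative (or positive) maximal minors.

\begin{thm}[Gantmacher--Krein {\cite[Chapter V]{GK50}}; see also \cite{Kar17}]\label{GK}
Let $U\subseteq\R^J$ be a subspace of dimension $N$.
\begin{enumerate}
\item $U$ is totally nonnegative if and only if $\var(v)\le N-1$ for all nonzero $v\in U$, if and only if $\bvar(w)\ge N$ for all nonzero $w\in U^\perp$.
\item $U$ is totally positive if and only if $\bvar(v)\le N-1$ for all nonzero $v\in U$.\qed
\end{enumerate}
\end{thm}

We apply this to spaces of functions by truncating \eqref{taylor_matrix} after sufficiently many rows.

\subsection{Spaces of polynomials}\label{sec_polynomials}
Let $V\subseteq\R[u]_{\le d}$ have dimension $N$, and set $M:=d+1-N$. If $\Wr(V)$ has the maximal number $NM$ of zeros and they are all negative, then $\Delta_\lambda(V)>0$ whenever $\lambda_1\le M$ \cite[Theorem 1.10(ii)]{KP23}.

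Let $V^*\subseteq\R[u]_{\le d}$ be the annihilator of $V$ under the pairing $\sum_i(-1)^if^{(i)}(0)g^{(d-i)}(0)$. It has dimension $M$ and the same Wronskian as $V$, and $\Delta_{\lambda^*}(V^*)=\Delta_\lambda(V)$, where $\lambda^*$ is the conjugate partition \cite[Proposition 5.17]{KP23}. Let $\widetilde\Delta_\lambda:=\Delta_\lambda/\prod_{j\in I(\lambda)}j!$ denote the Pl\"ucker coordinates in the monomial basis. Since $I(\lambda^*)=\{d-j:0\le j\le d,\ j\notin I(\lambda)\}$, we have
\begin{equation}\label{duality}
\widehat\Delta_\lambda(V)=\widetilde\Delta_{\lambda^*}(V^*)\quad\text{ up to a common positive factor}.
\end{equation}

\section{Bending convex polygons}\label{sec_bending}

\noindent This section is pure linear algebra. Let $E$ be a real vector space of dimension $m$, with a fixed determinant on $E^*$.

\subsection{Convex polygons}
Given $x_1,\dots,x_L\in E^*$ with $L\ge m$ and a subset $I=\{i_1<\cdots<i_m\}$ of $\{1,\dots,L\}$, write $[I]:=\det(x_{i_1},\dots,x_{i_m})$. The sequence is a \defn{convex polygon} if $[I]>0$ for all $I$. The \defn{cyclic shift} $(x_2,\dots,x_L,(-1)^{m-1}x_1)$ has the same minors, relabeled. A \defn{cyclic interval} is a set of indices which are consecutive modulo $L$. The next lemma is a known consequence of Postnikov's theory \cite{Pos06}; we include a direct proof.

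\begin{lem}\label{frozen}
If $[I]\ge0$ for all $I$, and $[I]>0$ whenever $I$ is a cyclic interval, then the polygon is convex.
\end{lem}

\begin{proof}
We induct on $m$, the case $m=1$ being trivial. We first show that $[J\cup\{a\}]>0$ when $J$ is a cyclic interval of size $m-1$ and $a\notin J$. After cyclic shifts $J=\{1,\dots,m-1\}$, and we may assume $m<a<L$. If $[J\cup\{a\}]=0$, then $x_a=\sum_{i\in J}\alpha_ix_i$, and for each $i\in J$,
$$
[(J\setminus i)\cup\{m,a\}]=(-1)^{m-i}\alpha_i[J\cup\{m\}],\qquad[(J\setminus i)\cup\{a,L\}]=(-1)^{m-i-1}\alpha_i[J\cup\{L\}].
$$
Both are nonnegative, so $\alpha_i=0$. Thus $x_a=0$, which is impossible because $a$ lies in a cyclic interval of size $m$.

Now let $I$ be arbitrary; after cyclic shifts $1\in I$. By the previous paragraph, the images of $x_2,\dots,x_L$ in $E^*/\R x_1$, with the determinant $\det(x_1,\cdot)$, satisfy the hypotheses of the lemma. Hence $[I]>0$ by induction.
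\end{proof}

\subsection{Bending}
A \defn{frame} is an ordered basis $\x=(x_1,\dots,x_m)$ of $E^*$, which we also view as an isomorphism $E\to\R^m$. Its reversal is $\overline\x:=(x_m,\dots,x_1)$. The matrix of $A\in\End(E)$ in this frame is $A^\x:=\x A\x^{-1}$; that is, $x_i\circ A=\sum_jA^\x_{ij}x_j$.

We call $A$ \defn{admissible} for $\x$ if for all $\eps\ge0$ and $1\le k\le m$, the minor of $1+\eps A^\x$ in the last $k$ rows and columns is positive. Equivalently, $1+\eps A^\x=\sU\sL$ for all $\eps\ge0$, with $\sU$ upper unitriangular and $\sL$ lower triangular with positive diagonal. The factors are unique and continuous in $\eps$. For example, suppose that
\begin{equation}\label{split}
A=B+B',\quad B'B=0,\quad B^\x\text{ is strictly lower and }(B')^\x\text{ is strictly upper triangular}.
\end{equation}
Then $A$ is admissible, with $\sU=1+\eps(B')^\x$ and $\sL=1+\eps B^\x$.

\begin{prop}\label{bending}
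Let $\x^1,\dots,\x^r$ be frames whose concatenation is convex, where $r\ge2$. Let $A_a\in\End(E)$ be admissible for $\x^a$, and suppose that
$$
A_1+\cdots+A_r=0\quad\text{ and }\quad A_aA_b=0\ \text{ for all }a,b.
$$
Put $S_a:=A_1+\cdots+A_a$, factor $1+\eps A_a^{\x^a}=\sU_a\sL_a$ as above, and define
\begin{equation}\label{bent}
\x^a(\eps):=\sL_a\,\x^a(1+\eps S_{a-1})=\sU_a^{-1}\,\x^a(1+\eps S_a).
\end{equation}
\begin{enumerate}
\item The concatenation of $\x^1(\eps),\dots,\x^r(\eps)$ is convex for all $\eps\ge0$.
\item If some $A_a$ has the form \eqref{split} for $\x=\x^a$, then in each nonzero row of $B^\x$ the last nonzero entry is positive. In particular, $B^\x_{i+1,i}\ge0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The two expressions in \eqref{bent} agree because $(1+\eps A_a)(1+\eps S_{a-1})=1+\eps S_a$. Also $\det(1+\eps S_a)=1$, because $S_a^2=0$.

(i) A cyclic interval of size $m$ consists of the last $m-k$ members of frame $a-1$ and the first $k$ members of frame $a$, for some $1\le k\le m$. Here $a$ is read modulo $r$, which is consistent since $S_0=S_r=0$. Use the second expression in \eqref{bent} for $\x^{a-1}(\eps)$ and the first for $\x^a(\eps)$. The common factor $1+\eps S_{a-1}$ does not affect the determinant. By triangularity, the minor equals its value at $\eps=0$ times the first $k$ diagonal entries of $\sL_a$, so it is positive. The set of $\eps\ge0$ for which the polygon is convex contains $0$ and is open, and it is closed by Lemma \ref{frozen}. Hence it is $[0,\infty)$.

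(ii) A cyclic shift by a whole frame changes none of the matrices $A_b^{\x^b}$, so we may assume $a\ge2$. Let the last nonzero entry of row $i$ of $B^\x$ lie in column $k<i$. Let $I$ index the last $m-k$ members of frame $a-1$ and the members $1,\dots,k-1,i$ of frame $a$. Define $I'$ in the same way with $k$ in place of $i$. Since $\sL_a=1+\eps B^\x$, the computation in (i) shows that the minor $I$ of the bent polygon is $[I]+\eps B^\x_{ik}[I']$, where the brackets are taken at $\eps=0$. This is positive for all $\eps\ge0$, and $[I']>0$. So $B^\x_{ik}$ cannot be negative.
\end{proof}

\subsection{Conormal spaces}
Fix a subspace $V\subseteq E$ of dimension $N$, and let
$$
\cN:=\{A\in\End(E):A(E)\subseteq V,\ A(V)=0\}.
$$
This is the cotangent space of the Grassmannian at $V$. It has dimension $N(m-N)$, and the product of any two of its elements is zero. For $A\in\cN$ and a linear map $\xi:V\to E$, put $\langle A,\xi\rangle:=\Tr(A\xi:V\to V)$. Adding to $\xi$ a map $V\to V$ does not change this number. If $\xi$ extends to an endomorphism of $E$, it equals the trace of $A\xi$ on $E$. We write $f\otimes\phi$ for the operator $g\mapsto\phi(g)f$.

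The \defn{order} of $g\in E$ in a frame $\x$ is the largest $k$ such that $x_1(g)=\cdots=x_k(g)=0$. The nonzero elements of $V$ have exactly $N$ different orders $o_1<\cdots<o_N$. We define
$$
\wt(\x):=\sum_{i=1}^N(o_i-i+1),\qquad\cN(\x):=\{A\in\cN:A^\x\text{ is strictly lower triangular}\}.
$$
Thus $\cN(\x)$ consists of the elements of $\cN$ which raise the order of every nonzero vector.

\begin{lem}\label{conormal}
We have $\dim\cN(\x)=\wt(\x)$. If $V$ has a basis $f_1,\dots,f_N$ with distinct orders such that the order of $\xi f_i$ is at least that of $f_i$ for all $i$, then $\langle A,\xi\rangle=0$ for all $A\in\cN(\x)$.
\end{lem}

\begin{proof}
Choose a basis $g_0,\dots,g_{m-1}$ of $E$ such that $g_j$ has order $j$ and $g_{o_1},\dots,g_{o_N}\in V$. The operators $g_{o_i}\otimes g_j^*$ with $j<o_i$ and $j\notin\{o_1,\dots,o_N\}$ form a basis of $\cN(\x)$, and there are $\wt(\x)$ of them. In the second statement $A\xi$ raises the order of each $f_i$, so it is nilpotent.
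\end{proof}

\begin{cor}\label{direct}
If $\x^1,\dots,\x^r$ ($r\ge2$) are frames whose concatenation is convex, then the sum $\cN(\x^1)+\cdots+\cN(\x^r)+\cN(\overline{\x^r})$ is direct. In particular,
$$
\wt(\x^1)+\cdots+\wt(\x^r)+\wt(\overline{\x^r})\le N(m-N).
$$
\end{cor}

\begin{proof}
Let $B_1+\cdots+B_r+B'=0$ be a relation. Apply Proposition \ref{bending}(ii) to the operators $B_1,\dots,B_{r-1},B_r+B'$, and again to their negatives. It follows that no $B_a$ has a nonzero row. Hence every $B_a$ is zero, and so is $B'$.
\end{proof}

The differential of a ratio of two adjacent Pl\"ucker coordinates is also admissible:

\begin{lem}\label{ratio}
Let $\y$ be a frame, and let $T\subseteq\{1,\dots,m\}\setminus\{j,j+1\}$ have size $N-1$. Suppose that the Pl\"ucker coordinates of $\y(V)\subseteq\R^m$ in rows $T\cup\{j+1\}$ and $T\cup\{j\}$ are positive, and let $R$ be the ratio of the first to the second. Then there is $A_*\in\cN$, admissible for $\y$, such that $\langle A_*,\xi\rangle$ is the derivative at $\eps=0$ of this ratio for the space $(1+\eps\xi)V$, for every $\xi:V\to E$. The matrix $A_*^\y$ vanishes outside the columns $T\cup\{j,j+1\}$.
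\end{lem}

\begin{proof}
Let $f\in V$ be determined by $y_j(f)=1$ and $y_i(f)=0$ for $i\in T$. By Cramer's rule $y_{j+1}(f)=R$. There is a unique functional $\phi=y_{j+1}-Ry_j-\sum_{i\in T}\alpha_iy_i$ vanishing on $V$. Put $A_*:=f\otimes\phi$. The matrix $A_*^\y$ has rank one, and its only nonzero diagonal entries are $-R$ in position $j$ and $R$ in position $j+1$. So each minor in the definition of admissibility is $1$ or $1+\eps R$.

The element of $(1+\eps\xi)V$ normalized like $f$ is $f_\eps=f+\eps(\xi f+v)+O(\eps^2)$ for some $v\in V$. The ratio for this space is $y_{j+1}(f_\eps)=R+\phi(f_\eps)$, whose derivative at $0$ is $\phi(\xi f)=\langle A_*,\xi\rangle$.
\end{proof}

\section{Convex polygons from quasi-exponentials}\label{sec_polygons}

\noindent We now build a convex polygon from jets at negative points, Taylor coefficients at $0$, and asymptotic coefficients. Fix $t_1<\cdots<t_q<0$, where $q\ge0$, and $0<\eta_1<\cdots<\eta_l$.

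\begin{lem}\label{determinant}
Let $k_a,n_b\ge0$ and $0\le j_1<\cdots<j_s$ be integers with $\sum_ak_a+s=\sum_bn_b=k$. Consider the functionals $g^{(j)}(t_a)$ for $j<k_a$, in lexicographic order of $(a,j)$, followed by $g^{(j_1)}(0),\dots,g^{(j_s)}(0)$. Apply them to the functions $u^ie^{\eta_bu}$ for $i<n_b$, in lexicographic order of $(b,i)$. The resulting $k\times k$ determinant is positive. The same holds if $l=1$, $\eta_1=0$, and all $j_i<k$.
\end{lem}

\begin{proof}
Suppose that a nonzero combination $g$ of these functions is killed by all the functionals. Each $g^{(j)}$ is a nonzero combination of the same functions. So its number $Z_j$ of zeros in $(-\infty,0)$ is at most $k-1$, by the classical bound \cite[Part V, Problem 75]{PS76}. Since $g^{(j)}$ tends to $0$ at $-\infty$, Rolle's theorem gives $Z_{j+1}\ge Z_j$, and $Z_{j+1}\ge Z_j+1$ if $g^{(j)}(0)=0$. As $Z_0\ge k-s$, we get $Z_j\ge k$ for large $j$. This contradiction shows that the determinant is nonzero.

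If all $k_a,n_b\le1$, discard the unused points and exponents. The matrix is then $(\psi_i(\eta_b))$, where $\psi_1,\dots,\psi_k$ are the functions $e^{t_1\eta},\dots,e^{t_q\eta},\eta^{j_1},\dots,\eta^{j_s}$. The sign of the determinant is constant on the connected set $0<\eta_1<\cdots<\eta_k$. As $\eta_k\to\infty$ the entry $\psi_k(\eta_k)$ dominates its column, so the sign is positive by induction on $k$. The general determinant is a limit of positive multiples of these, as points and exponents coalesce. It is therefore nonnegative, and hence positive.

In the last case the determinant is nonnegative, by letting $\eta_1\to0$. It is nonzero because a nonzero polynomial with at most $k-s$ terms has fewer than $k-s$ negative zeros.
\end{proof}

Fix $D\ge1$, and let $E:=\bigoplus_{b=1}^le^{\eta_bu}\R[u]_{\le D-1}$, of dimension $m=lD$. Given $\delta>0$, let $v_1,\dots,v_m$ be the functions $e^{\eta_bu}(1+\delta u)^i$ for $i<D$, in lexicographic order of $(b,i)$. We compute determinants in this basis. Define three kinds of $m$-tuples in $E^*$:
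\begin{gather*}
\x^a(g):=\big(((1+\delta\partial_u)^{i-1}g)(t_a)\big)_{i=1}^m,\qquad
\y(g):=Y\big(g(0),\dots,g^{(J-1)}(0)\big)^T,\\
\cc:=\big(v_m^*,-v_{m-1}^*,\dots,(-1)^{m-1}v_1^*\big).
\end{gather*}
Here $Y$ is any fixed $m\times J$ matrix of rank $m$ whose minors of all sizes are nonnegative.

\begin{prop}\label{polygon}
For all small $\delta>0$, the tuples $\x^1,\dots,\x^q,\y,\cc$ are frames and their concatenation is convex. If instead $E=\R[u]_{\le m-1}$ and $J=m$, then the same holds for $\x^1,\dots,\x^q,\y$.
\end{prop}

\begin{proof}
Let $Z$ be the matrix of the functionals $\x^1,\dots,\x^q,g(0),\dots,g^{(J-1)}(0)$ on $v_1,\dots,v_m$. For integers $0\le i_1<\cdots<i_k$ and an indeterminate $X$, we have
$$
(1+\delta X)^{i_1}\wedge\cdots\wedge(1+\delta X)^{i_k}=\delta^{\binom k2}\big(\gamma\cdot1\wedge X\wedge\cdots\wedge X^{k-1}+O(\delta)\big),
$$
where $\gamma=\det\big(\binom{i_a}{b-1}\big)>0$ is a multiple of a Vandermonde determinant. In a given minor of $Z$, apply this with $X=\partial_u$ to the rows from each $\x^a$, and with $X=u$ to the columns with each exponent. After division by a power of $\delta$, the minor tends to a positive multiple of a determinant from Lemma \ref{determinant}. So all minors of $Z$ are positive for small $\delta$.

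Now replace the last $J$ rows of $Z$ by their product with $Y$. All minors remain positive by the Cauchy--Binet formula, since the rows of $Y$ are independent. Finally, append the rows $\cc$. By Laplace expansion, a maximal minor which uses the rows $c_i$ for $i\in I$ equals the minor formed by its other rows after deleting the columns $m+1-i$ for $i\in I$. So every maximal minor is positive.

For $E=\R[u]_{\le m-1}$ we argue in the same way with the monomial basis and maximal minors only, using the last sentence of Lemma \ref{determinant}.
\end{proof}

\begin{lem}\label{weights}
Let $V=\bigoplus_be^{\eta_bu}P_b\subseteq E$ have dimension $N$, and let $\Wr(V)$ have $n$ zeros. Then $\wt(\x^a)$ is the multiplicity of $t_a$ as a zero of $\Wr(V)$. If $\delta$ is so small that no $\Wr(P_b)$ vanishes at $-1/\delta$, then $\wt(\cc)+\wt(\overline\cc)=N(m-N)-n$.
\end{lem}

\begin{proof}
The order in $\x^a$ is the order of vanishing at $t_a$, so the first claim is \eqref{multiplicity}. Let $p$ have degree $d$ and vanish to order $k$ at $-1/\delta$. Then $e^{\eta_bu}p$ has order $m-1-(b-1)D-d$ in $\cc$, and order $(b-1)D+k$ in $\overline\cc$. On $P_b$ the number $k$ takes the values $0,\dots,N_b-1$. Therefore
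$$
\wt(\cc)+\wt(\overline\cc)=N(m-1)-\sum_id_i+\sum_b\binom{N_b}2-2\binom N2,
$$
which equals $N(m-N)-n$ by \eqref{degree}.
\end{proof}

\section{The rule of signs}\label{sec_signs}

\noindent In this section we deduce Theorem \ref{signs} from the dimension count in Corollary \ref{direct}.

\begin{proof}[Proof of Theorem \ref{signs}]
We begin with (ii), and translate so that $t=0$. Let $\eta_1<\cdots<\eta_l$ be the distinct exponents of $V$, and let $t_1<\cdots<t_q$ be the distinct negative zeros of $\Wr(V)$. Their multiplicities add up to $n-p$. Take any $D$ with $V\subseteq E$. By Proposition \ref{polygon}, Corollary \ref{direct}, and Lemma \ref{weights},
$$
(n-p)+\wt(\y)+\big(N(m-N)-n\big)\le N(m-N).
$$
That is,
\begin{equation}\label{key}
\wt(\y)\le p\quad\text{ for every choice of }Y.
\end{equation}

Suppose that the rows $j_1<\cdots<j_k$ of \eqref{taylor_matrix} have rank $\rho$. Take $m\ge k$, and let $Y$ select these rows followed by $m-k$ later ones. A subspace of $V$ of dimension $N-\rho$ has order at least $k$ in $\y$, so $o_{\rho+i}\ge k+i-1$ for $1\le i\le N-\rho$. Hence $(N-\rho)(k-\rho)\le\wt(\y)\le p$.

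Next suppose that $f^{(j_0)}(0),\dots,f^{(j_k)}(0)$ are nonzero and alternate in sign, where $j_0<\cdots<j_k$. Take $m>k$, and set
$$
y_i(g):=|f^{(j_i)}(0)|\,g^{(j_{i-1})}(0)+|f^{(j_{i-1})}(0)|\,g^{(j_i)}(0)\ \ (i\le k),\qquad y_i(g):=g^{(j_k+i-k)}(0)\ \ (i>k).
$$
After its zero columns are deleted, $Y$ is bidiagonal with nonnegative entries and has rank $m$, so it is an allowed choice. The order of $f$ in $\y$ is at least $k$, and \eqref{key} gives $k-N+1\le p$. This proves $\var_t(f)\le N-1+p$ under the hypotheses of (ii).

To pass to $\bvar$, note that $f$ is not a polynomial. So it suffices to consider initial segments of $f(t),f'(t),\dots$ which end in a nonzero term. Replace $t$ by $t-\eps$ for small $\eps>0$. The nonzero terms keep their signs. By Taylor's formula, each run of zeros together with the term following it becomes alternating. No assignment of signs to the zeros gives more sign changes, because the parity of the number of changes between two nonzero terms is fixed. Since $p$ is the same for $t-\eps$ as for $t$, we get $\bvar_t(f)\le N-1+p$.

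For (i), apply (ii) to $e^{\eps u}f\in e^{\eps u}V$ at the point $t+\eps$. For small $\eps>0$ there are $p$ zeros outside $(-\infty,t+\eps)$, and any finite number of sign changes of $f$ at $t$ persists. Hence $\var_t(f)\le N-1+p$.
\end{proof}

\begin{rem}\label{exponents_needed}
If a real space $V$ has an exponent $h\notin[0,\infty)$, then $\var_t(f)=\infty$ for some real $f\in V$. Indeed, take a nonzero $F=e^{hu}p(u)\in V$, with $p$ real if $h$ is real. Then $F^{(j)}(t)=h^jP(j)$ for a nonzero polynomial $P$, so $F^{(j+1)}(t)/F^{(j)}(t)\to h$. It follows that $\operatorname{Re}F^{(j)}(t)$ takes both signs infinitely often, and we let $f$ be the real part of $F$.
\end{rem}

\section{Monotonicity}\label{sec_monotonicity}

\noindent When all zeros of the Wronskian are negative, the conormal spaces fill up $\cN$. In this section we decompose the covector of Lemma \ref{ratio} accordingly, and read off signs from Proposition \ref{bending}.

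\begin{proof}[Proof of Theorem \ref{monotonicity}]
Replacing $V_s$ by $e^{\eps u}V_s(\eps)$ and letting $\eps\to0$, we may assume that every $V_s$ is strictly left-rooted, and so totally positive. We may also assume that $\lambda$ is obtained from $\mu$ by adding one box. Then $R(s):=\Delta_\lambda(V_s)/\Delta_\mu(V_s)$ is a positive $C^1$ function, and it suffices to prove $R'\ge0$ on a dense set.

\emph{Step 1: choice of $s$.} A bounded, semicontinuous, integer-valued function is locally constant on a dense open set. Apply this first to the numbers of distinct exponents and of distinct zeros. Then apply it to the degrees occurring in each $P_b$, and to the orders of vanishing of $V_s$ at each zero. We may thus work near a value of $s$ where all of these are constant. The distinct exponents $\eta_1(s)<\cdots<\eta_l(s)$ are then $C^1$. So are the distinct zeros $t_1(s)<\cdots<t_q(s)$, since each is a simple zero of a derivative of the Wronskian. By hypothesis $\eta_b'\ge0$ and $t_a'\ge0$. The echelon bases used in Step 3 can be chosen $C^1$ in $s$, by Cramer's rule.

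\emph{Step 2: bending.} Fix such an $s$, write $V=V_s$, and take $E$ as in Section \ref{sec_polygons} with $D-2$ at least the bound on the degrees. For a $C^1$ basis $f_1,\dots,f_N$ of $V_s$, the rule $\xi f_i:=\partial_sf_i$ defines a linear map $\xi:V\to E$. Another $C^1$ basis changes $\xi$ by a map $V\to V$, so each pairing $\langle A,\xi\rangle$ may be computed in any such basis.

Let $\y$ consist of the derivatives at $0$ of the $N+1$ orders in $I(\lambda)\cup I(\mu)$, in increasing order, followed by $m-N-1$ higher derivatives. Lemma \ref{ratio} gives $A_*\in\cN$, admissible for $\y$, with $R'(s)=\langle A_*,\xi\rangle$. Fix a small $\delta$. By Corollary \ref{direct} and Lemma \ref{weights},
$$
\cN=\cN(\x^1)\oplus\cdots\oplus\cN(\x^q)\oplus\cN(\cc)\oplus\cN(\overline\cc).
$$
Write $-A_*=A_1+\cdots+A_q+B+B'$ accordingly. Apply Proposition \ref{bending} to the frames $\x^1,\dots,\x^q,\y,\cc$ and the operators $A_1,\dots,A_q,A_*,B+B'$. We obtain
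\begin{equation}\label{subdiagonal}
(A_a^{\x^a})_{i+1,i}\ge0\quad\text{ and }\quad B^\cc_{i+1,i}\ge0\quad\text{ for all }a,i.
\end{equation}

\emph{Step 3: the pairings.} Choose a basis with distinct constant orders of vanishing $o_i$ at $t_a(s)$. Differentiating the equations $f_i^{(k)}(t_a(s))=0$ for $k<o_i$ shows that $(\xi+t_a'\partial_u)f_i$ has order at least $o_i$ in $\x^a$. In this frame $x_i\circ\partial_u=(x_{i+1}-x_i)/\delta$ for $i<m$. So Lemma \ref{conormal} and \eqref{subdiagonal} give
$$
\langle A_a,\xi\rangle=-t_a'\Tr(A_a\partial_u)=-\frac{t_a'}{\delta}\sum_i(A_a^{\x^a})_{i+1,i}\le0.
$$

Next choose a basis of functions $f=e^{\eta_bu}p$ with distinct constant degrees for each $b$. Then $\xi f=\eta_b'uf+e^{\eta_bu}\partial_sp$. Let $H\in\End(E)$ send $e^{\eta_bu}(1+\delta u)^i$ to $\delta^{-1}\eta_b'e^{\eta_bu}(1+\delta u)^{i+1}$ for $i<D-1$, and to $0$ for $i=D-1$. The function $(\xi-H)f=e^{\eta_bu}(\partial_sp-\delta^{-1}\eta_b'p)$ has order at least that of $f$ in $\cc$. Because the signs in $\cc$ alternate, the only nonzero entries of $H^\cc$ are entries $H^\cc_{i,i+1}\le0$. Hence
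$$
\langle B,\xi\rangle=\Tr(BH)=\sum_iB^\cc_{i+1,i}H^\cc_{i,i+1}\le0.
$$

Finally, choose a basis of functions $f=e^{\eta_bu}p$ vanishing at $-1/\delta$ to the orders $0,\dots,N_b-1$ for each $b$. Then $\xi f$ has the same exponent as $f$, and vanishes at $-1/\delta$ to at least the same order. Hence $\langle B',\xi\rangle=0$. Adding up, we find $R'(s)=\langle A_*,\xi\rangle\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schur_bound}]
The space $V(t)$ has the same exponents as $V$, and the zeros of its Wronskian are $-z_k-t$. So the ratio weakly decreases by Theorem \ref{monotonicity}. The polynomial $\Delta_\kappa(P_b(t))$ has degree at most $\deg\Wr(P_b)-|\kappa|$ in $t$, with equality for $\kappa=\varnothing$. Therefore $P_b(t)\to\R[u]_{\le N_b-1}$ as $t\to\infty$, and $V(t)$ tends to the kernel of $\prod_i(\partial_u-h_i)$. This kernel has Pl\"ucker coordinates $s_\lambda(h_1,\dots,h_N)$, by the bialternant formula and continuity in the $h_i$.
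\end{proof}

\section{Log-concavity}\label{sec_concavity}

\noindent We first reduce Theorem \ref{concavity} to an inequality about deleting a column of a partition. We prove that inequality by moving a zero in part (i), and by moving a pole in part (ii).

\subsection{Deleting a column}
Let $\lambda^-$ be $\lambda$ with its first column deleted, so that $\lambda_i^-=\max(\lambda_i-1,0)$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. The iteration in the next proof is adapted from \cite{LPP07}.

\begin{lem}\label{criterion}
Let $M\le\infty$. Let $\Delta_\lambda$, for $\lambda_1\le M$, be the maximal minors in rows $I(\lambda)$ of a matrix with $N$ columns, and suppose that they are all positive. If
\begin{equation}\label{column}
\frac{\Delta_\lambda}{\Delta_\kappa}\le\frac{\Delta_{\lambda^-}}{\Delta_{\kappa^-}}\quad\text{ whenever $\kappa\subseteq\lambda$ have the same number of nonzero parts},
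\end{equation}
then \eqref{midpoint} holds whenever $\lambda_1,\mu_1\le M$.
\end{lem}

\begin{proof}
If $a$ and $b$ are different boxes which can each be added to $\nu$, then a three-term Pl\"ucker relation expresses $\Delta_\nu\Delta_{\nu+a+b}-\Delta_{\nu+a}\Delta_{\nu+b}$ as a product of two maximal minors. So this difference is positive. Multiplying these inequalities over the grid formed by saturated chains from $\lambda\wedge\mu$ to $\lambda$ and to $\mu$, we get the well-known inequality
\begin{equation}\label{supermodular}
\Delta_\lambda\Delta_\mu\le\Delta_{\lambda\wedge\mu}\Delta_{\lambda\vee\mu}.
\end{equation}
This is \eqref{midpoint} when $|\lambda_i-\mu_i|\le1$ for all $i$.

Otherwise we may assume that $\lambda_i\ge\mu_i+2$ for some $i$. Put $\kappa:=\lambda\wedge(\mu+(1,\dots,1))$ and $\nu:=\lambda^-\vee\mu$. Then $\kappa\subseteq\lambda$ have the same number of nonzero parts, and $\kappa^-=\lambda^-\wedge\mu$. By \eqref{column} and \eqref{supermodular},
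$$
\Delta_\lambda\Delta_\mu\le\frac{\Delta_\kappa}{\Delta_{\kappa^-}}\,\Delta_{\lambda^-}\Delta_\mu\le\Delta_\kappa\Delta_\nu.
$$
We have $(\kappa_i,\nu_i)=(\mu_i+1,\lambda_i-1)$ if $\lambda_i\ge\mu_i+2$, and $(\kappa_i,\nu_i)=(\lambda_i,\mu_i)$ otherwise. So $\kappa+\nu=\lambda+\mu$ and $\sum_i|\kappa_i-\nu_i|<\sum_i|\lambda_i-\mu_i|$, and we finish by induction.
\end{proof}

\subsection{Proof of Theorem \ref{concavity}(i)}
By continuity we may assume that $V$ is strictly left-rooted, and we must verify \eqref{column}. Let $\kappa\subseteq\lambda$ both have $r$ nonzero parts. For $K\ge0$, put $U:=\{g:g^{(K)}\in V\}$. This space has dimension $N+K$ and contains $\R[u]_{\le K-1}$, so it has the same Wronskian and the same Pl\"ucker coordinates as $V$. Its exponents are those of $V$ together with $0$.

For $s>0$ the space $(1+su)U$ is left-rooted. The only zero of its Wronskian which depends on $s$ is $-1/s$, and this zero increases. By Theorem \ref{monotonicity}, the ratio $\Delta_\lambda/\Delta_\kappa$ for $(1+su)U$ is weakly increasing in $s$.

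The $j$th derivative of $(1+su)g$ at $0$ is $g^{(j)}(0)+sjg^{(j-1)}(0)$. In the minor $\Delta_\lambda((1+su)U)$, the rows $0,\dots,N+K-r-1$ undergo a unitriangular transformation. Expanding in the other $r$ rows shows that this minor is a polynomial in $s$ of degree $r$ with nonnegative coefficients. Its constant term is $\Delta_\lambda(V)$, and its leading coefficient is $\Delta_{\lambda^-}(V)\prod_{i=1}^r(\lambda_i+N+K-i)$. Comparing the limits $s\to0$ and $s\to\infty$, we obtain
$$
\frac{\Delta_\lambda(V)}{\Delta_\kappa(V)}\le\frac{\Delta_{\lambda^-}(V)}{\Delta_{\kappa^-}(V)}\prod_{i=1}^r\frac{\lambda_i+N+K-i}{\kappa_i+N+K-i}.
$$
Letting $K\to\infty$ gives \eqref{column}.\qed

\subsection{Proof of Theorem \ref{concavity}(ii)}
Let $M:=d+1-N$, which we may assume is positive. First replace $V$ by $V(\eps)$, and then replace each $f\in V$ by $(1+\eps u)^df(u/(1+\eps u))$. The second operation turns the Wronskian $W$ into $(1+\eps u)^{NM}W(u/(1+\eps u))$. By continuity, we may therefore assume that $\Wr(V)$ has $NM$ zeros, all negative. By Section \ref{sec_polynomials}, the coordinates $\widehat\Delta_\lambda(V)$ with $\lambda_1\le M$ are positive. They are the maximal minors of a matrix, so it remains to prove \eqref{column} for them.

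Let $U:=V^*$. From now on, partitions have at most $M$ parts, each at most $N$. Let $F_\lambda(s)$ be the Pl\"ucker coordinates, in the monomial basis, of the space of power series $U/(1-su)$. By the Cauchy--Binet formula,
$$
F_\lambda(s)=\sum_{\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots}s^{|\lambda|-|\nu|}\,\widetilde\Delta_\nu(U).
$$
This polynomial has degree $\lambda_1$, constant term $\widetilde\Delta_\lambda(U)$, and leading coefficient $\widetilde\Delta_{(\lambda_2,\lambda_3,\dots)}(U)$. We claim that
\begin{equation}\label{pole}
F_\lambda(s)/F_\kappa(s)\text{ is weakly increasing in $s>0$ whenever }\kappa\subseteq\lambda.
\end{equation}
Granting this, take $\kappa_1=\lambda_1$ and compare $s\to0$ with $s\to\infty$. Conjugation exchanges rows and columns, so by \eqref{duality} the result is exactly \eqref{column} for $\widehat\Delta(V)$.

To prove \eqref{pole}, let $\lambda$ be $\kappa$ plus one box, put $R:=F_\lambda/F_\kappa$, and fix $s>0$. We apply Section \ref{sec_bending} to the subspace $U':=(1-su)U$ of $E:=\R[u]_{\le d+1}$, so that $m=d+2$ and $\dim\cN=M(N+1)$. Writing $[u^j]$ for the coefficient of $u^j$, define a frame $\y$ by
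$$
y_{j+1}(g):=[u^j]\frac{g}{(1-su)^2}\ \ (0\le j\le d),\qquad y_m(g):=[u^{d+1}]\frac{g}{1-su}.
$$
On $U'$, the functionals $y_1,\dots,y_{m-1}$ give the coefficients of $U/(1-su)$, and $y_m$ vanishes. The matrix $Y$ of this frame is $(G_{m-1}\oplus1)\,G_m\operatorname{diag}(1/j!)$, where $G_k$ is the $k\times k$ lower triangular matrix with entries $s^{i-j}$. It is invertible and has nonnegative minors. Let $\x^1,\dots,\x^q$ be the frames at the distinct zeros of $\Wr(U)$. By Proposition \ref{polygon}, the concatenation of $\x^1,\dots,\x^q,\y$ is convex for small $\delta$.

Let $\xi:U'\to E$ be multiplication by $u/(1-su)$. Lemma \ref{ratio} gives $A_*$ with $R'(s)=\langle A_*,\xi\rangle$. By \eqref{multiplicity} we have $\sum_a\wt(\x^a)=MN$, and $U'\otimes y_m$ is a subspace of $\cN(\overline\y)$ of dimension $M$. So by Corollary \ref{direct} we can write
$$
-A_*=A_1+\cdots+A_q+g\otimes y_m\quad\text{ with }A_a\in\cN(\x^a),\ g\in U'.
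$$
The map $\xi$ preserves the order of vanishing at each negative point, so $\langle A_a,\xi\rangle=0$ by Lemma \ref{conormal}. Hence $R'(s)=-y_m(\xi g)=-y_{m-1}(g)$.

Put $A:=A_*+g\otimes y_m$. The last row of $A^\y$ is zero, its last column is $\y(g)$, and its other columns are those of $A_*^\y$. So $A$ is admissible for $\y$, and in the factorization $1+\eps A^\y=\sU\sL$ we have $\sU_{m-1,m}=\eps y_{m-1}(g)$. Apply Proposition \ref{bending}(i) to $A_1,\dots,A_q,A$. Since $\y$ is the last frame, $\y(\eps)=\sU^{-1}\y$, whose member $m-1$ is $y_{m-1}-\eps y_{m-1}(g)y_m$. Together with the first $m-1$ members of $\x^1(\eps)=\sL_1\x^1$, it gives the minor
$$
\det(x^1_1,\dots,x^1_{m-1},y_{m-1})-\eps\,y_{m-1}(g)\det(x^1_1,\dots,x^1_{m-1},y_m).
$$
This is positive for all $\eps\ge0$, and so are both determinants. Therefore $y_{m-1}(g)\le0$ and $R'(s)\ge0$.\qed

\section{From positivity to real zeros}\label{sec_converse}

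\noindent In this section we describe the spaces $V^{[k]}$ of \eqref{tower} and prove Theorem \ref{converse}. Enlarging a space by solving a Wronskian equation is the idea behind the reproduction procedure of Mukhin and Varchenko \cite{MV04}.

Let $W:=\Wr(f_1,\dots,f_N)$, and let $\mathsf D(g):=\Wr(f_1,\dots,f_N,g)/W$ be the monic differential operator with kernel $V$. As in \cite[Section 3.1]{KMT25}, let $\mathsf g(t,u)$ be the determinant obtained from $W(t)$ by replacing its last row with $(f_1(u),\dots,f_N(u))$. Put
\begin{equation}\label{g_basis}
g_i(u):=\int_0^ut^i\,\mathsf g(t,u)\,dt\quad\text{ for }i\ge0.
\end{equation}

\begin{lem}\label{tower_basis}
The functions $f_1,\dots,f_N,g_0,\dots,g_{k-2}$ form a basis of $V^{[k]}$. This is a space of quasi-exponentials with Wronskian $W^k$, whose exponents lie in $\{h_1,\dots,h_N,h_1+\cdots+h_N\}$. Its Pl\"ucker coordinates are forms of degree $k$ in those of $V$.
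\end{lem}

\begin{proof}
For fixed $t$, the function $\mathsf g(t,u)=W(t)(u-t)^{N-1}/(N-1)!+O((u-t)^N)$ lies in $V$. Differentiating \eqref{g_basis} therefore gives $\mathsf D(g_i)=u^iW$, which proves the first claim. By row operations, the Wronskian of this basis is $W\cdot\Wr(\mathsf Dg_0,\dots,\mathsf Dg_{k-2})$, a nonzero multiple of $W^k$. Expanding $\mathsf g$ along its last row shows that, modulo $V$, each $g_i$ is a quasi-exponential with exponent $h_1+\cdots+h_N$. The Taylor coefficients of $\mathsf g$, and hence of each $g_i$, are linear forms in the $\Delta_\lambda(V)$. The last claim follows by Laplace expansion along the first $N$ columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $V$ is left-rooted, then so is $V^{[k]}$ by Lemma \ref{tower_basis}, and Theorem \ref{positivity} applies.

Conversely, let every $V^{[k]}$ be totally nonnegative. Then $V$ is real, and its exponents are nonnegative by Theorem \ref{GK} and Remark \ref{exponents_needed}. It suffices to show that the zeros of $W$ lie in $(-\infty,t]$ for every $t>0$ with $W(t)\ne0$. Each $V(t)^{[k]}=V^{[k]}(t)$ is totally nonnegative. So we may replace $V$ by $V(t)$, and assume that $W=\sum_jw_ju^j$ with $w_0=1$.

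Write $\frac{(i+N)!}{i!}g_i=u^{i+N}\sum_ja_{i,j}u^j$. The operator $\mathsf D$ equals $\partial_u^N$ plus terms of lower order whose coefficients are analytic at $0$. Comparing coefficients of $u^{i+j}$ in $\mathsf D(g_i)=u^iW$, we get for fixed $j$
$$
\frac{(i+j+N)!}{(i+j)!}\,a_{i,j}+\sum_{j'<j}O(i^{N-1})\,a_{i,j'}=\frac{(i+N)!}{i!}\,w_j\quad\text{ as }i\to\infty.
$$
Thus $a_{i,0}=1$, and $a_{i,j}\to w_j$ by induction on $j$. We set $a_{i,j}=w_j=0$ for $j<0$.

Choose a basis of $V$ with lowest-order terms $1,u,\dots,u^{N-1}$, and follow it by the rescaled $g_i$. The coefficient matrix of these functions is lower unitriangular, and its first $N+k-1$ columns span $V^{[k]}$. So the maximal minors in those columns are nonnegative. Given $0\le j_1<\cdots<j_r$, take $k=i+r+1$ and the rows $0,\dots,N+i-1$ and $N+i+j_1,\dots,N+i+j_r$. We obtain $\det(a_{i+c-1,\,j_b-c+1})_{b,c=1}^r\ge0$. Letting $i\to\infty$ gives $\det(w_{j_b-c+1})_{b,c=1}^r\ge0$.

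An invertible lower triangular matrix has all minors nonnegative as soon as those in its first $r$ columns are nonnegative for every $r$ \cite[Corollary 2.2]{And87}. Hence all minors of the Toeplitz matrix $(w_{i-j})_{i,j\ge0}$ are nonnegative. An entire function with this property has only nonpositive real zeros \cite{ASW52,Edr52}.
\end{proof}

For polynomials, a single value of $k$ already gives a zero-free sector, which fills out the complement of $(-\infty,0]$ as $k\to\infty$.

\begin{prop}\label{sector}
Let $V$ be an $N$-dimensional space of polynomials whose Wronskian has degree $n\ge1$. If $V^{[k]}$ is totally nonnegative, then so is $V$, and every zero $z\ne0$ of $\Wr(V)$ satisfies
$$
|\arg z|\ge\frac{k\pi}{k+n+N-2}.
$$
\end{prop}

\begin{proof}
By \eqref{degree}, the elements of $V$ have degree less than $n+N$, and $g_i$ has degree $n+N+i$. So $V^{[k]}$ consists of polynomials of degree at most $d:=k+n+N-2$. Its minors using the rows $n+N,\dots,d$ and $N$ earlier rows are a fixed nonzero multiple of the Pl\"ucker coordinates of $V$. Hence $V$ is totally nonnegative.

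Since $W(z)=0$, some nonzero combination $\phi$ of $g(z),\dots,g^{(N-1)}(z)$ vanishes on $V$. Changing the lower limit in \eqref{g_basis} to $z$ alters $g_i$ by an element of $V$, and makes it vanish at $z$ to order at least $N$. So $\phi$ vanishes on $V^{[k]}$. We have $\phi(u^j)=z^jP(j)Q(j)$, where $P$ is monic with only real zeros, $Q$ has no real zeros, and $\deg P+\deg Q\le N-1$.

Put $\zeta_j:=z^jQ(j)$ for $0\le j\le d$. The average over $\theta$ of the number of sign changes of $(\operatorname{Re}(e^{\mathrm i\theta}\zeta_j))_j$ is
$$
\frac1\pi\sum_{j=0}^{d-1}|\arg(\zeta_{j+1}/\zeta_j)|\le\frac{d\,|\arg z|}\pi+\deg Q.
$$
Fix $\theta$ for which this sequence has no zero term and at most the average number of sign changes. Multiplying a sequence termwise by $j-a$, with $a$ real, increases $\bvar$ by at most $1$. So the nonzero vector $w:=(\operatorname{Re}(e^{\mathrm i\theta}\phi(u^j)))_{j=0}^d$ has $\bvar(w)\le d|\arg z|/\pi+N-1$. It is orthogonal to the coefficient vectors of the real elements of $V^{[k]}$, so $\bvar(w)\ge N+k-1$ by Theorem \ref{GK}. Therefore $d|\arg z|\ge k\pi$.
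\end{proof}

For $N=1$ this is Schoenberg's sharp bound \cite{Sch55}, and the case $k=1$ is treated in \cite{Kar25}. We do not know the optimal sector when $N,k\ge2$.

\end{document}
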